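\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\LF}{\mathfrak{L}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\newcommand{\oM}{\overline{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}{Note}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[The Time Separation of Class A Spacetimes]{Finiteness and Lipschitz Continuity of the Time Separation of Class A Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact vicious spacetime is of class A as soon as the time separation of its Abelian cover is finite. Finiteness at one suitable pair of points is enough. Thus global hyperbolicity can be replaced by a much weaker hypothesis in Suhr's structure theorem. For every class A spacetime we then prove that the time separation is Lipschitz on the interior subcones $\T_\e$ of the stable time cone, outside a ball, with constant $\exp(C/\e)$. This answers a question of Suhr, and the growth of the constant is optimal. Both theorems fail for metrics of class $C^{1,\beta}$ with $\beta<1$.
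\end{abstract}

\maketitle

\section{Introduction}

Aubry-Mather theory on a compact Lorentzian manifold requires a cover on which longest curves exist and can be controlled. For this purpose Suhr \cite{su1} introduced the {\it class A} spacetimes: compact vicious spacetimes whose Abelian cover is globally hyperbolic. His main theorem characterizes them, among the compact vicious spacetimes, by the existence of a closed timelike $1$-form. His second theorem is a coarse Lipschitz estimate for the time separation $d$ of the Abelian cover, and he left open whether $d$ is actually Lipschitz. We strengthen both theorems.

The first main result, theorem \ref{TA}, says that a compact vicious spacetime is of class A if and only if $d$ is finite. If it is not of class A, then $d(x,y)=\infty$ whenever $y-x$ lies deep enough in the stable time cone. For general spacetimes the finiteness of $d$ says little about causality \cite{rw}. The classical criterion for global hyperbolicity assumes strong causality and finiteness of $d$ for {\it every} metric in the conformal class \cite[chapter 4]{bee}. Here one metric suffices and no causality condition is imposed on the cover. Example \ref{E1} shows that viciousness cannot be omitted.

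The second main result, theorem \ref{TB}, answers the Lipschitz question for all class A spacetimes. To our knowledge the best earlier result is that of \cite{su3}. It assumes that the timelike loops can be chosen in a continuous family, and it does not specify the constant. We remove this assumption and obtain the constant $\exp(C/\e)$ on the subcone $\T_\e$. In Minkowski space the constant is of order $\e^{-1/2}$, so one might expect a polynomial bound in general. Theorem \ref{TC} shows that the exponential is necessary. Corollary \ref{CM} settles a related problem raised in \cite{su3}: a maximal measure with rotation vector in the interior of the stable time cone is supported on timelike vectors.

Both main results rest on proposition \ref{PD}. In a compact spacetime, close to any causal curve of Riemannian length $T$, there is a timelike curve of Lorentzian length at least of order $\log T$. This estimate uses two derivatives of the metric. Example \ref{E2} and theorem \ref{TC} show that both main results are false for $C^{1,\beta}$-metrics.

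Section \ref{S2} fixes the notation and section \ref{S3} recalls earlier work. Section \ref{S4} contains the results, two counterexamples and the corollary. Theorems \ref{TA}, \ref{TB} and \ref{TC} are proved in sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{Geometric Notions and Notation}\label{S2}

Manifolds are closed and connected, and metrics are smooth unless we say otherwise. The letters $c>0$ and $C<\infty$ denote constants that depend only on the spacetime and on the auxiliary data fixed below. They may change from line to line.

\subsection{Riemannian structures}

Put $H:=H_1(M,\R)$ and $b:=\dim H$, and let $\Lambda\subset H$ be the lattice of integer classes. As in \cite{su1}, the {\it Abelian cover} $\pi\colon\oM\to M$ is the regular cover with deck group $\Lambda$, whose action is written $x\mapsto x+k$. Fix a norm $\|.\|$ on $H$ and a Riemannian metric $g_R$ on $M$, with norm $|.|$, length $L^R$ and distance $\dist$. Lifted objects keep their names.

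Fix a closed $H$-valued $1$-form $\Theta$ whose integral over each loop is the class of that loop. The {\it displacement} of a curve is $[\gamma]:=\int_\gamma\Theta$. If a lift of $\gamma$ runs from $x$ to $y$, we write $y-x:=[\gamma]$. Then $(x+k)-x=k$ and $\|y-x\|\le C\dist(x,y)$. Given $x$, every $h\in H$ is within $C$ of some $y-x$.

\subsection{Lorentzian Geometry}

Let $(M,g)$ be a spacetime of signature $(-,+,\dots,+)$. A {\it future pointing} curve is piecewise smooth with nonzero future pointing causal tangents. Its length is $L^g(\gamma)=\int|\dot\gamma|_g$, where $|v|_g:=\sqrt{-g(v,v)}$. The {\it time separation} $d(x,y)$ of $x,y\in\oM$ is the supremum of the lengths of future pointing curves from $x$ to $y$, or $0$ if there are none. A curve attaining it is a {\it maximizer}. If $\oM$ is globally hyperbolic, then $d$ is finite and continuous, and points with $d(x,y)>0$ are joined by a maximizer, which is a timelike geodesic up to parameterization \cite{bee}.

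The spacetime is {\it vicious} if there is a timelike loop through each point. Compactness then gives the following fact \cite{su1}.

\begin{note}\label{N}
In a compact vicious spacetime there is a future pointing timelike curve of $g_R$-length at most $C$ from any point to any other.
\end{note}

To {\it join} $m$ future pointing arcs in $M$ means to concatenate them with such curves inserted in between. We may also prescribe the initial point. The displacement of the result is within $Cm$ of the sum of the displacements of the arcs.

The {\it stable time cone} $\T\subset H$ is the closure of the cone over the classes of future pointing loops. For vicious spacetimes note \ref{N} shows that $\T$ is convex. It also shows that $\T$ contains every limit of $[\gamma_n]/t_n$ with $\gamma_n$ future pointing and $t_n\to\infty$. Define the {\it depth}
$$D(h):=\inf\{\|h-h'\|\,|\;h'\notin\T\}\in[0,\infty].$$
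It is positively homogeneous, concave on $\T$, and satisfies $D(h')\ge D(h)-\|h-h'\|$. Moreover $D(h+h')\ge D(h)$ for $h'\in\T$. For $0<\e\le1$ and $R>0$ put
$$\T_\e:=\{h\in\T|\;D(h)\ge\e\|h\|\},\qquad P(\e,R):=\{(x,y)|\;y-x\in\T_\e,\ \|y-x\|\ge R\}.$$
Lipschitz constants on $\oM\times\oM$ refer to the distance $\dist(x,z)+\dist(y,w)$ between $(x,y)$ and $(z,w)$.

\section{Preceding Work}\label{S3}

The structure theorem for class A spacetimes reads as follows.

\begin{theorem}[\cite{su1}]\label{TS}
For a compact vicious spacetime the following are equivalent:
\begin{itemize}
\item[(i)] It is of class A.
\item[(ii)] No sequence of future pointing curves satisfies both $L^R(\gamma_n)\to\infty$ and $[\gamma_n]/L^R(\gamma_n)\to0$.
\item[(iii)] The cone dual to $\T$ has interior points, and each of them is the class of a closed $1$-form that is positive on all nonzero future pointing vectors.
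\item[(iv)] It is covered by a spatially closed time-periodic spacetime in the sense of Galloway \cite{ga}.
\end{itemize}
\end{theorem}

Integrating a form as in (iii) shows that class A spacetimes satisfy
\begin{equation}\label{lin}
d(x,y)\le C(\|y-x\|+1)\qquad\text{and}\qquad D(h)\le\|h\|.
\end{equation}
It is also shown in \cite{su1} that
$$|d(x,y)-d(z,w)|\le L_c(\e)(\dist(x,z)+\dist(y,w)+1)$$
if $y-x,w-z\in\T_\e$. Lipschitz continuity was obtained for conformally flat tori in \cite{su0}, and then in the following generality. A class A spacetime is of {\it class A$_1$} if it carries a proper continuous family of timelike loops whose base point map is a surjective submersion.

\begin{theorem}[\cite{su3}]
If $(M,g)$ is of class A$_1$, then for each $\e$ there is an $R$ such that $d$ is Lipschitz on $P(\e,R)$.
\end{theorem}

The removal of a ball from $\T_\e$ is necessary \cite{su2,su3}. We follow the outline of \cite{su3}: bound the tangents of maximizers by a cut-and-paste argument, and deduce the Lipschitz estimate as in \cite{gh}. Proposition \ref{PD} takes the place of the family of loops.

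For corollary \ref{CM} we need some Aubry-Mather theory. Let $\Phi$ be the geodesic flow of $g$, reparameterized by $g_R$-arclength, on the future pointing $g_R$-unit vectors. For a finite $\Phi$-invariant measure $\mu$ put $\rho(\mu):=\int\Theta\,d\mu$ and $\LF(\mu):=\int|v|_g\,d\mu$.

\begin{theorem}[{\cite[section 2]{su2}}]\label{TM}
Let $(M,g)$ be of class A. The image of $\rho$ is $\T$. The function $\lf(h):=\sup\{\LF(\mu)|\;\rho(\mu)=h\}$ is concave and positively homogeneous on $\T$. For each $\e$ the difference $d(x,y)-\lf(y-x)$ is bounded on $\{y-x\in\T_\e\}$.
\end{theorem}

The measure $\mu$ is {\it maximal} if $\LF(\mu)=\lf(\rho(\mu))$. The supremum is always attained, since theorem \ref{TS}(iii) bounds the mass of $\mu$ in terms of $\rho(\mu)$.

\section{The Time Separation of Class A Spacetimes}\label{S4}

\subsection{Two tools}

\begin{proposition}\label{PD}
Let $(M,g)$ be a compact spacetime.
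\begin{itemize}
\item[(a)] For every future pointing curve $\gamma$ there are a subarc $\sigma$ and a future pointing curve $\tilde\sigma$ with
$$\|[\tilde\sigma]-[\sigma]\|\le C\quad\text{and}\quad L^g(\tilde\sigma)\ge c\log(1+cL^R(\gamma)).$$
\item[(b)] Let $\sigma$ be a future pointing timelike geodesic with $L^g(\sigma)=1$, and let $u$ be its $g$-unit tangent at one of the endpoints. Then there is a future pointing curve $\tilde\sigma$ with
$$\|[\tilde\sigma]-[\sigma]\|\le C\quad\text{and}\quad L^g(\tilde\sigma)\ge c\log(1+c|u|).$$
\end{itemize}
\end{proposition}

The curve $\tilde\sigma$ arises by pushing $\sigma$ along a timelike vector field, by an amount that solves a Riccati equation. This device goes back to Hawking and Ellis \cite[lemma 8.5.5]{he}, with complete proofs by Minguzzi \cite{mi} and Krasnikov \cite{kr}. They use it to make an imprisoned incomplete null geodesic timelike. We apply it to arbitrary causal arcs and estimate the length that it produces.

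The second tool is essentially contained in \cite{su1}. We include a short proof in section \ref{S5}.

\begin{proposition}\label{PI}
Let $(M,g)$ be compact and vicious. Then $\T$ has interior points, and there is $K_0<\infty$ such that $D(y-x)\ge K_0$ implies $y\in I^+(x)$.
\end{proposition}

\subsection{Structure results}

\begin{theorem}\label{TA}
Let $(M,g)$ be compact and vicious. There is $K<\infty$ such that the following are equivalent:
\begin{itemize}
\item[(i)] $(M,g)$ is of class A.
\item[(ii)] The time separation of the Abelian cover is finite.
\item[(iii)] $d(x,y)<\infty$ for at least one pair $x,y\in\oM$ with $D(y-x)\ge K$.
\end{itemize}
In particular (iii) implies all statements of theorem \ref{TS}.
\end{theorem}

By an example in \cite{su1}, global hyperbolicity of $\oM$ does not yield a closed timelike form without viciousness. The step from finiteness to global hyperbolicity needs viciousness too.

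\begin{example}[Counterexample without viciousness]\label{E1}
We construct a spacetime structure on $T^3$ whose Abelian cover has finite time separation but is not globally hyperbolic.

On $\{(U,Z,V)\in\R^3|\;(U,Z)\ne0\}$ write $(U,Z)=e^s(\cos\vartheta,\sin\vartheta)$ and $r:=e^sV$. Consider
$$g=-2\,dU\,dV+16V^2dU^2+e^{-2s}dZ^2$$
with $\partial_V$ future pointing. The map $(U,Z,V)\mapsto(eU,eZ,V/e)$ is an isometry which adds $1$ to $s$ and fixes $\vartheta$ and $r$. So $g$ descends to $B:=T^2\times[-\frac14,\frac14]$, with coordinates $(s,\vartheta,r)$. Future pointing vectors satisfy $dU,dV\ge0$ and $|.|_g^2\le2\,dU\,dV$. Hence future pointing curves in these coordinates satisfy
\begin{equation}\label{UV}
L^g\le\sqrt{2\,\Delta U\,\Delta V}.
\end{equation}
Where $|r|=\frac14$, they satisfy $dU^2+dZ^2\le2e^{2s}dU\,dV$. This gives $|d(e^s)|\le2e^{2s}dV$, and so $dr\ge\frac12e^sdV>0$.

Let $M:=T^2\times\R/10\Z$. On $B':=\{1\le r\le9\}$ put
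$$g=-d\vartheta^2+(dr-W(r)\,d\vartheta)^2+ds^2,$$
with $d\vartheta>0$ on future pointing vectors, $W=2$ near $r=1,9$ and $W=-2$ near $r=5$. Extend $g$ over the collars $\frac14\le|r|\le1$ so that $dr>0$ on future pointing vectors. This is done by interpolating lapse, shift and the metric of the tori $r=\text{const}$. Future pointing curves cross the collars only with $r$ increasing, and cross $r=5$ only with $r$ decreasing. Each of them therefore consists of at most two arcs in $B'$, two arcs in the collars and one arc in $B$.

Consider such curves with bounded displacement. The arcs in the collars have bounded $g_R$-length. On the arc in $B$ we have $|\Delta\vartheta|\le2\pi$, since $U$ is monotone. Thus $\Delta\vartheta$ is bounded on the arcs in $B'$, which bounds their $g_R$-length. It follows that $\Delta s$ is bounded on the arc in $B$. If we lift this arc so that it starts in $0\le s\le1$, then $U$ and $V$ are bounded at both ends, and \eqref{UV} bounds its length. So $d$ is finite.

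On the other hand the curves $V=0$, $Z=1/n$, $-1\le U\le1$ are future pointing. Their lifts with $0<\vartheta<\pi$ have convergent endpoints and reach $s=-\log n$. Hence $\oM$ contains a noncompact causal diamond.
\end{example}

\begin{example}[Counterexample of class $C^{1,\beta}$]\label{E2}
Let $0<\beta<1$ and $a(r):=|\sin2\pi r|^{1+\beta}$. On $\R^2/\Z^2$ consider
$$g=a(r)\,ds^2-2\cos(2\pi r)\,ds\,dr-dr^2.$$
The field $\partial_r$ is timelike with closed orbits, so this spacetime is vicious. Future pointing vectors satisfy $dr\ge0$, and $|.|_g\le\sqrt{2/a}\,dr$ where $a>0$. The times at which a curve lies in $\{a=0\}$ contribute no length, because $\dot r=0$ at almost all of them. As $a^{-1/2}$ is locally integrable, $d$ is finite on $\R^2$.

Now start at the origin, follow $\partial_s$ up to $s=n$, then $\partial_r$ up to $r=\frac12$, then $-\partial_s$ back to $s=0$. These curves are future pointing, have fixed endpoints and leave every compact set. So the cover is not globally hyperbolic.
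\end{example}

\subsection{The Lipschitz property}

\begin{theorem}\label{TB}
Let $(M,g)$ be of class A. There are $K,C<\infty$ with the following properties.
\begin{itemize}
\item[(a)] If $D(y-x)\ge K$, then every maximizer from $x$ to $y$ is timelike, and its $g$-unit tangent $u$ satisfies everywhere
$$|u|\le C\exp\left(C\,\frac{d(x,y)}{D(y-x)}\right).$$
\item[(b)] For every $0<\e\le1$ the time separation is $\exp(C/\e)$-Lipschitz on $P(\e,K/\e)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{TC}
\begin{itemize}
\item[(a)] There is a smooth class A metric on $T^5$ such that, for all small $\e$ and all $R$, the Lipschitz constant of $d$ on $P(\e,R)$ is at least $\exp(c/\e)$.
\item[(b)] For each $0<\beta<1$ there are a class A metric on $T^5$ of regularity $C^{1,\beta}$ and an $\e>0$ such that $d$ is not Lipschitz on $P(\e,R)$ for any $R$.
\end{itemize}
\end{theorem}

The metric in (a) is even of class A$_1$. We do not determine the optimal growth in dimensions below five.

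The first assertion of the next corollary was known for measures calibrated by a class in the interior of the dual cone \cite{su2}. The second was known for class A$_1$ \cite{su3}.

\begin{corollary}\label{CM}
Let $(M,g)$ be of class A and let $\mu$ be a maximal measure with $0\ne\rho(\mu)\in\T_\e$. Then $|v|_g\ge\exp(-C/\e)$ for all $v\in\supp\mu$. Moreover there are $b$ maximal ergodic measures, supported on timelike vectors, whose rotation vectors form a basis of $H$.
\end{corollary}

\begin{proof}
Put $h:=\rho(\mu)$. By concavity there is a linear form $\alpha$ with $\alpha\ge\lf\ge0$ on $\T$ and $\alpha(h)=\lf(h)\le C\|h\|$. Since $\T$ contains the ball of radius $\e\|h\|$ around $h$, the norm of $\alpha$ is at most $C/\e$.

By note \ref{N} and proposition \ref{PI}, any future pointing curve $\gamma$ extends to a loop $\zeta$ with $[\zeta]$ in the interior of $\T$ and $\|[\zeta]-[\gamma]\|\le C$. Theorem \ref{TM}, applied to the iterates of $\zeta$, gives $L^g(\zeta)\le\lf([\zeta])\le\alpha([\zeta])$. Hence
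\begin{equation}\label{dom}
L^g(\gamma)-\alpha([\gamma])\le B:=C/\e.
\end{equation}
Let $\gamma_v$ be the pregeodesic with initial vector $v$, and let $F_t(v)$ be the left side of \eqref{dom} for $\gamma_v|_{[0,t]}$. Then $\int F_t\,d\mu=t(\LF(\mu)-\alpha(h))=0$. The Borel function $f:=\sup_{t\ge0}F_t$ takes values in $[0,B]$ and satisfies $F_t+f\circ\Phi_t\le f$. Both sides have the same integral, so they agree almost everywhere. By continuity $F_t\ge-B$ on $\supp\mu$.

Let $v\in\supp\mu$, let $\sigma$ be a subarc of $\gamma_v$, and let $\tilde\sigma$ be future pointing with $\|[\tilde\sigma]-[\sigma]\|\le C$. We obtain
$$L^g(\tilde\sigma)\le\alpha([\sigma])+C/\e\le L^g(\sigma)+C/\e.$$
By proposition \ref{PD}(a) the curve $\gamma_v|_{[0,\infty)}$ must have infinite $g$-length, so $v$ is timelike. Proposition \ref{PD}(b), applied to the initial arc of length $1$, gives $1/|v|_g\le\exp(C/\e)$.

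Finally choose a basis of $H$ in the interior of $\T$, and a maximal measure $\mu$ for each basis vector. Almost every ergodic component $\nu$ of $\mu$ is supported in $\supp\mu$. The inequalities $\LF(\nu)\le\lf(\rho(\nu))\le\alpha(\rho(\nu))$ integrate to equalities, so almost every $\nu$ is maximal. The rotation vectors of these components span $H$.
\end{proof}

\section{Proof of Theorem \ref{TA}}\label{S5}

We first prove the two propositions and then the equivalences.

\subsection{Proof of Proposition \ref{PD}}

Fix a future pointing timelike vector field $X$ with flow $\varphi_r$. The set $\mathcal K$ of future pointing vectors $v$ with $g(v,X)=-1$ is compact. Put $\kappa(v):=-\frac12(\mathcal L_Xg)(v,v)$, and choose $k\ge1$ with $|\kappa|\le k$ on $\mathcal K$. By Taylor's formula there are $t_0\in(0,1]$ and $C_0<\infty$ such that, for $v\in\mathcal K$ and $|r|,|q|\le t_0$,
\begin{equation}\label{tay}
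-(\varphi_r^*g)(v+qX,v+qX)\ge2q+2\kappa(v)r-C_0(r^2+q^2)
\end{equation}
and $(\varphi_r^*g)(v+qX,X)<0$. In \eqref{tay} we have dropped the constant term $-g(v,v)\ge0$.

Parameterize future pointing curves $\gamma$ so that $\dot\gamma\in\mathcal K$. This parameter is comparable to $g_R$-arclength. Given a parameter value $s_0$, write $\kappa(s):=\kappa(\dot\gamma(s))$ and
$$\lambda(s):=\exp\int_{s_0}^s\kappa,\qquad\tau(s):=\int_{s_0}^s\frac1\lambda.$$

\begin{lemma}\label{LR}
Let $\sigma$ be the subarc of $\gamma$ between $s_0$ and $s_1\neq s_0$. There is a future pointing timelike curve $\tilde\sigma$ with $\|[\tilde\sigma]-[\sigma]\|\le C$ and $L^g(\tilde\sigma)\ge c\log(1+|\tau(s_1)|)$.
\end{lemma}

\begin{proof}
Reversing both the time orientation and the parameter preserves $\lambda$ and $|\tau|$. So we may assume $s_1>s_0$. The function $w:=\lambda\,(\tau+1/k)$ solves $\dot w=\kappa w+1$ with $w(s_0)=1/k$. Since
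$$\tfrac{d}{ds}(w-1/k)=\kappa\,(w-1/k)+(1+\kappa/k)\ge\kappa\,(w-1/k),$$
we have $w\ge1/k$ on $[s_0,s_1]$. Fix $a>0$ with $2ak^2\le t_0$ and $C_0(1+4k^2)\le1/a$, and put $r:=-a/w$. Then
$$\dot r+\kappa r=r^2/a,\qquad|r|\le ak\le t_0,\qquad|\dot r|\le2k|r|\le t_0.$$
The curve $\tilde\sigma(s):=\varphi_{r(s)}(\gamma(s))$ has tangent $d\varphi_r(\dot\gamma+\dot rX)$. By \eqref{tay},
$$-g(\dot{\tilde\sigma},\dot{\tilde\sigma})\ge\frac{2r^2}a-C_0(1+4k^2)r^2\ge\frac{r^2}a=\frac a{w^2}.$$
So $\tilde\sigma$ is timelike and future pointing, and
$$L^g(\tilde\sigma)\ge\sqrt a\int_{s_0}^{s_1}\frac{\dot\tau\,ds}{\tau+1/k}=\sqrt a\,\log(1+k\tau(s_1)).$$
As $\Theta$ is closed, $[\tilde\sigma]-[\sigma]$ is the difference of the displacements of two flow lines of $X$, each of duration at most $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PD}]
(a) Let $\gamma$ be defined on $[0,T]$. Choose $s_0$ where $s\mapsto\int_0^s\kappa$ is maximal, so that $\lambda\le1$. Let $s_1$ be an endpoint with $|s_1-s_0|\ge T/2$. Then $|\tau(s_1)|\ge T/2\ge cL^R(\gamma)$, and lemma \ref{LR} applies.

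(b) Let $u(s)$ be the $g$-unit tangent of $\sigma$ and $E(s):=-g(u(s),X)$. Then $u=E\dot\sigma$, so $E\ge c|u|$. The geodesic equation gives $\dot E=-g(u,\nabla_{\dot\sigma}X)=\kappa E$. Let $s_0$ be the given endpoint and $s_1$ the other one. Then $\lambda=E/E(s_0)$ and
$$|\tau(s_1)|=E(s_0)\left|\int_{s_0}^{s_1}\frac{ds}E\right|=E(s_0)L^g(\sigma)\ge c|u(s_0)|.$$
Apply lemma \ref{LR} again.
\end{proof}

\subsection{Proof of Proposition \ref{PI}}

We use the theorem of Hobby and Rice \cite{hr}. Given $n$ integrable functions on an interval, one can cut the interval at no more than $n$ points and sort the pieces into two classes, so that each function has the same integral over both classes. Halving curves in this way is an idea of Burago \cite{bu}, adapted to spacetimes in \cite{su1}. The iteration below is due to Stromquist and Woodall \cite{sw}.

\begin{lemma}\label{LH}
Let $(M,g)$ be compact and vicious. There is $C_1<\infty$ with the following property. Let $\gamma$ be future pointing, let $p\in M$, and let $\theta=2^{-j}$ or $\theta=1-2^{-j}$ with $j\ge0$ an integer. Then there is a future pointing curve $\eta$ starting at $p$ with
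$$\|[\eta]-\theta[\gamma]\|\le C_1,\qquad L^g(\eta)\ge\theta L^g(\gamma),\qquad L^R(\eta)\ge\theta L^R(\gamma).$$
\end{lemma}

\begin{proof}
Consider the $n:=b+2$ functions given by $|\dot\gamma|_g$, $|\dot\gamma|$ and the components of $\Theta(\dot\gamma)$. We claim that some union $A_j$ of at most $n$ intervals carries the fraction $2^{-j}$ of each of their integrals. This is trivial for $j=0$. Given $A_j$, apply the Hobby-Rice theorem to the functions multiplied by the indicator function of $A_j$. This divides $A_j$ into at most $2n$ intervals. One of the two classes contains at most $n$ of them and serves as $A_{j+1}$. Now join the arcs of $\gamma$ over $A_j$, or the at most $n+1$ arcs over its complement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PI}]
(i) For every $h\in\T$ there is a future pointing curve $\eta$, with prescribed initial point, such that $\|[\eta]-h\|\le C_1+1$. Indeed, choose a future pointing loop $\zeta$ and $t>0$ with $\|t[\zeta]-h\|\le\frac12$, and then $j$ with $2^{-j}\|[\zeta]\|\le\frac12$. Apply lemma \ref{LH} with $\theta=2^{-j}$ to the $\lceil2^jt\rceil$-fold iterate of $\zeta$.

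(ii) Fix $p\in M$ and a lift $\bar p$. Let $S\subset\Lambda$ be the semigroup of classes of future pointing timelike loops at $p$, and let $\Lambda':=S-S$. Two future pointing timelike curves from $p$ to the same point can be closed up by the same timelike curve. So their displacements differ by an element of $\Lambda'$. Hence the open set $I^+(\bar p)+\Lambda'$ meets each fibre of $\pi$ in exactly one $\Lambda'$-orbit. Its translates by $\Lambda/\Lambda'$ partition the connected space $\oM$, so $\Lambda'=\Lambda$. In particular the convex cone $\T$ spans $H$ and has interior points.

For every finite set $F\subset\Lambda$ there is now $k_0\in\Lambda$ with $k_0+F\subset S$. To see this, write each $f\in F$ as $s_f-t_f$ with $s_f,t_f\in S$, and put $k_0:=\sum t_f$.

(iii) Let $k_0\in\Lambda$ and $y-x-k_0\in\T$. Starting at $\pi(x)$, follow a curve from (i) for $h=y-x-k_0$. Continue to $p$ and then to $\pi(y)$ by note \ref{N}. The displacement is $y-x-k_0-f$, where $f\in\Lambda$ lies in a ball that does not depend on $x$, $y$ or $k_0$. Choose $k_0$ by (ii) for the lattice points in this ball, and insert at $p$ a timelike loop of class $k_0+f$. The lift of the new curve from $x$ ends at $y$. As it contains a timelike arc, $y\in I^+(x)$. So $K_0:=\|k_0\|+1$ has the required property.
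\end{proof}

\subsection{$(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(i)$}

The first implication holds because $\oM$ is globally hyperbolic. The second holds for every $K$, because $\T$ has interior points.

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
Suppose that $(M,g)$ is not of class A. By theorem \ref{TS} there are future pointing curves $\gamma_n$ with $L^R(\gamma_n)\to\infty$ and $[\gamma_n]/L^R(\gamma_n)\to0$. Let $j_n\ge0$ be minimal with $2^{-j_n}\|[\gamma_n]\|\le1$. Then $2^{-j_n}L^R(\gamma_n)\to\infty$. Lemma \ref{LH} yields future pointing curves $\eta_n$ with $\|[\eta_n]\|\le C_1+1$ and $L^R(\eta_n)\to\infty$.

Write $\eta_n=\eta_n'*\sigma_n*\eta_n''$, where $\sigma_n$ and $\tilde\sigma_n$ are given by proposition \ref{PD}(a). Let $x\in\oM$. Join $\eta_n'$, $\tilde\sigma_n$ and $\eta_n''$ to a curve $\zeta_n$ starting at $\pi(x)$. Then $L^g(\zeta_n)\to\infty$, while $\|[\zeta_n]\|\le C_2$ for a constant $C_2$ independent of $n$ and $x$.

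Put $K:=K_0+C_2$ and let $D(y-x)\ge K$. The lift of $\zeta_n$ from $x$ ends at a point $z_n$ with $D(y-z_n)\ge K_0$. By proposition \ref{PI} we have $y\in I^+(z_n)$. Therefore $d(x,y)\ge L^g(\zeta_n)$ for all $n$, and (iii) fails.
\end{proof}

\section{Proof of Theorem \ref{TB}}\label{S6}

In this section $(M,g)$ is of class A. We begin with a quantitative form of the coarse Lipschitz property.

\begin{lemma}\label{LC}
Let $R>0$ and $A:=K_0+C_1+R$. If $D(y-x)\ge2A$, then every future pointing curve $\eta$ with $\|[\eta]-(y-x)\|\le R$ satisfies
$$L^g(\eta)\le d(x,y)+4A\,\frac{d(x,y)}{D(y-x)}.$$
\end{lemma}

\begin{proof}
Choose $\theta=2^{-j}\le\frac12$ with $A\le\theta D(y-x)<2A$. Lemma \ref{LH} gives a future pointing curve from $x$ to a point $z$, of length at least $(1-\theta)L^g(\eta)$, with $\|z-x-(1-\theta)[\eta]\|\le C_1$. Then $y-z$ is within $C_1+R$ of $\theta(y-x)$, so $D(y-z)\ge K_0$ and $y\in I^+(z)$. Hence $d(x,y)\ge(1-\theta)L^g(\eta)$. Finally $(1-\theta)^{-1}\le1+2\theta\le1+4A/D(y-x)$.
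\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}(a)]
Fix a timelike curve of length at least $2$. Joining it to $\pi(x)$ and using proposition \ref{PI}, we see that $d(x,y)\ge2$ if $D(y-x)$ is large enough. A maximizer $\gamma$ from $x$ to $y$ is then a timelike geodesic, and each of its points is an endpoint of a subarc $\sigma$ with $L^g(\sigma)=1$. Let $u$ be the $g$-unit tangent at that point.

Project to $M$, replace $\sigma$ by the curve $\tilde\sigma$ of proposition \ref{PD}(b), and join the three arcs. The resulting curve $\eta$ satisfies $\|[\eta]-(y-x)\|\le R$ with $R$ depending only on $(M,g)$. For $D(y-x)\ge2A$ lemma \ref{LC} gives
$$d(x,y)-1+c\log(1+c|u|)\le L^g(\eta)\le d(x,y)+4A\,\frac{d(x,y)}{D(y-x)}.$$
Solving for $|u|$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}(b)]
The set $Q:=\{h\in\T_\e|\;D(h)\ge K\}$ is convex, and it contains $y-x$ for all $(x,y)\in P(\e,K/\e)$. Choose $R_0\ge1$ so large that
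\begin{itemize}
\item every $h\in H$ is within $R_0$ of some difference $y-x$, and
\item $\|(y-x)-(w-z)\|\le R_0(\dist(x,z)+\dist(y,w))$ for all $x,y,z,w$.
\end{itemize}
Call a pair $(x,y)$ {\it good} if $y-x$ is within $R_0$ of $Q$. We enlarge $K$, independently of $\e$, so that part (a) and lemma \ref{LC} with $R=3R_0$ apply to all good pairs. If also $K\ge2R_0$, then \eqref{lin} shows that good pairs satisfy
\begin{equation}\label{good}
d(x,y)/D(y-x)\le C/\e.
\end{equation}
Now let $(x,y),(z,w)\in P(\e,K/\e)$ and $\delta:=\dist(x,z)+\dist(y,w)$.

(i) Suppose $\delta\le1$. Let $x(t)$ and $y(t)$, $0\le t\le1$, be shortest $g_R$-geodesics from $x$ to $z$ and from $y$ to $w$. All pairs $(x(t),y(t))$ are good. Put $f(t):=d(x(t),y(t))$. For given $t$, let $u_0$ and $u_1$ be the $g$-unit tangents at the ends of a maximizer from $x(t)$ to $y(t)$. Small variations of this maximizer remain timelike. The first variation formula, part (a) and \eqref{good} give
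$$\liminf_{s\downarrow0}\frac{f(t+s)-f(t)}s\ge g(u_0,\dot x(t))-g(u_1,\dot y(t))\ge-Ce^{C/\e}\delta.$$
Since $f$ is continuous, $f(1)-f(0)\ge-Ce^{C/\e}\delta$. Exchanging the two pairs gives the opposite estimate.

(ii) Suppose $\delta>1$. Divide the segment from $y-x$ to $w-z$, which lies in $Q$, into at most $\delta+1$ pieces of length at most $R_0$. Choose pairs whose differences are within $R_0$ of the division points, beginning with $(x,y)$ and ending with $(z,w)$. These pairs are good, and consecutive differences are at most $3R_0$ apart. Apply lemma \ref{LC} to each of two consecutive pairs and a maximizer of the other. By \eqref{good} their time separations differ by at most $C/\e$. Hence $|d(x,y)-d(z,w)|\le2C\delta/\e$.

Since $\e\le1$, both constants are bounded by $\exp(C/\e)$ after enlarging $C$.
\end{proof}

\section{Proof of Theorem \ref{TC}}\label{S7}

The construction uses thin tubes, like the Lorentzian Hedlund examples of \cite{su2}. A flat torus and a closed timelike curve produce a bound $d\le\alpha+\text{const}$, where $\alpha$ is a linear form of size $1/\e$. A degenerate closed null curve turns this size into an exponential.

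\subsection{The metrics}

Let $M=\R^5/\Z^5$ with coordinates $(r,s_1,\dots,s_4)$ and basis $e_0,\dots,e_4$. We identify $H=\oM=\R^5$ and use Euclidean norms. Consider
$$F:=\{s_4=0\},\quad c_1:=\{r=s_2=s_3=0,\ s_4=\tfrac13\},\quad c_2:=\{r=s_1=s_3=0,\ s_4=\tfrac23\}.$$
Put $\delta:=10^{-3}$. Let $Z_i$ be the closed $\delta$-neighborhood and $U_i$ the closed $\frac1{10}$-neighborhood of the circle $c_i$. Set $q:=1$ for part (a) and $q:=(1+\beta)/2$ for part (b). Choose functions $a_1,a_2\le1$ on $M$ as follows.
\begin{itemize}
\item $a_1$ is smooth and equals $1$ outside $Z_1\cup\{|s_4|\le\delta\}$. It satisfies $a_1\ge-\frac14$ everywhere and $a_1\ge0$ outside $Z_1$. It equals $-\frac14$ on $c_1$ and $0$ on $F$.
\item $a_2$ equals $1$ outside $Z_2$ and is smooth off $c_2$. It satisfies $a_2\ge\dist(.,c_2)^{2q}$ on $Z_2$, with equality near $c_2$.
\end{itemize}
At each point one of the two functions equals $1$, so $a_1+a_2\ge\frac34$. Define
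$$g:=a_1ds_1^2+a_2ds_2^2+ds_3^2+ds_4^2-2\,dr\,(ds_1+ds_2).$$
This is a Lorentzian metric, smooth in case (a) and $C^{1,\beta}$ in case (b). For a covector $\omega=\omega_0dr+\sum\omega_ids_i$ one computes
$$G(\omega):=-g^{-1}(\omega,\omega)=\frac{a_1a_2\omega_0^2+2\omega_0(a_2\omega_1+a_1\omega_2)-(\omega_1-\omega_2)^2}{a_1+a_2}-\omega_3^2-\omega_4^2.$$
The field $X:=e_0+e_1+e_2$ is timelike, and we declare it future pointing. Its orbits are closed, so $g$ is vicious. The form $dr+ds_1+ds_2$ has $G>0$, so its primitive is a Cauchy time function on $\R^5$. Thus $g$ is of class A. Vectors that are timelike for the constant metric with $a_1=a_2=1$ are timelike everywhere. This gives note \ref{N} for $g$, and it shows $c_0:=D(X)/4>0$.

If $G(\omega)\ge1$ and $\omega(X)>0$, the reverse Cauchy-Schwarz inequality gives $\omega(v)\ge|v|_g$ for future pointing $v$. We then call $\omega$ {\it steep}.

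\subsection{An upper bound for the length}

Let $N$ be large and let $0<p\le\frac12$ satisfy
\begin{equation}\label{pN}
\int_{-\delta}^\delta\frac{3\,dr}{p+|r|^q}\le6\delta N.
\end{equation}
For $q=1$ this holds with $p=e^{-\delta N}$. For $q<1$ it holds for all $p$, once $N\ge1/(\delta(1-q))$. The constants below depend on neither $N$ nor $p$. Put
$$\alpha:=N\,dr+\tfrac12ds_1+p\,ds_2+m\,ds_3,\qquad m:=\sqrt{N-1-(\tfrac12-p)^2}.$$

\begin{lemma}\label{LU}
Every future pointing curve satisfies $L^g(\gamma)-\alpha([\gamma])\le N/100$.
\end{lemma}

\begin{proof}
Call the left side the {\it excess} of $\gamma$. We estimate it for four kinds of arcs.

(1) Outside $Z_1\cup Z_2$ we have $a_2=1$ and $a_1\ge0$, so
$$G(\alpha)-1=\frac{a_1(N^2+2Np-1-m^2)}{1+a_1}\ge0.$$
Thus $\alpha$ is steep there, and arcs in this region have excess at most $0$.

(2) On $U_i\setminus Z_i$ we have $g(v,v)=|v-v_0X|^2-2v_0^2$, where $v_0=dr(v)$. Future pointing vectors therefore satisfy $|v|\le4v_0$ and $|v|_g\le2|v|$. Hence
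$$\alpha(v)-|v|_g\ge(N/4-m-3)|v|\ge N|v|/5.$$
An arc crossing this region from $Z_i$ to $\partial U_i$ has $g_R$-length at least $\frac1{20}$. So its excess is at most $-N/100$.

(3) On $U_1$ the form $\omega:=2\,dr+\frac12ds_1$ is steep, since $G(\omega)=(4a_1+\frac74)/(a_1+1)\ge1$. Along an arc in $U_1$ with endpoints in $Z_1$, each of $r$, $s_2$ and $s_3$ has net change at most $2\delta$. So the excess is at most $\int(\omega-\alpha)\le2\delta(N+m+1)\le3\delta N$.

(4) On $U_2$ take $|r|\le\frac1{10}$ and put $\omega:=p\,ds_2+3(p+|r|^q)^{-1}dr$. Write $\theta:=|r|^q/(p+|r|^q)$. From $a_1=1$ and $|r|^{2q}\le a_2\le1$ we get
$$G(\omega)\ge\tfrac12\big(9\theta^2+6(1-\theta)-p^2\big)\ge\tfrac12(5-p^2)\ge1.$$
So $\omega$ is steep. By \eqref{pN}, an arc in $U_2$ with endpoints in $Z_2$ has excess at most $6\delta N+2\delta(N+m+1)\le9\delta N$.

Now follow $\gamma$ until it first meets some $Z_i$. From there follow it until it reaches $\partial U_i$ or ends, and split this arc at its last point in $Z_i$. Then repeat. This cuts $\gamma$ into finitely many arcs of the four kinds. Each arc of kind (3) or (4), except possibly the last one, is followed by an arc of kind (2). Since $9\delta N\le N/100$, the lemma follows.
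\end{proof}

\subsection{A lower bound for the Lipschitz constant}

On $F$ the metric has constant coefficients and $G(\alpha)=1$. The vector
$$u:=-g^{-1}\alpha=(\tfrac12,\ N-\tfrac12+p,\ \tfrac12-p,\ -m,\ 0)$$
is tangent to $F$ and future pointing, with $|u|_g=\alpha(u)=1$. Put $h:=u+Ne_1$, so that $N\le\|h\|\le3N$. On $F$ we have
$$g(h,h)=-1-N,\qquad g(h,X)=-2N-\tfrac12-p,\qquad g(X,X)=-3.$$
It follows that $h-X/4$ is future pointing timelike on $F$. As it is tangent to $F$, it belongs to $\T$. Thus $D(h)\ge c_0$. Also $e_2\in\T$, since $e_2$ is future pointing null along $c_2$.

Let $S$ be large and let $x$ lie over $c_2$. Starting at $\pi(x)$, join the arc of $c_1$ with displacement $SNe_1$ and a straight segment in $F$ with displacement $Su$. Their lengths add up to $SN/2+S=\alpha(Sh)$. Let $y$ be the endpoint of the lift from $x$. Then
$$\|y-x-Sh\|\le C\qquad\text{and}\qquad d(x,y)\ge\alpha(y-x)-CN.$$
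Put $x_\sigma:=x-\sigma e_2$ for $0\le\sigma\le S$, and $\e:=c_0/(10N)$. If $x'$ is within distance $1$ of some $x_\sigma$, then $D(y-x')\ge c_0S-C$ and $NS-C\le\|y-x'\|\le4NS+C$. So, given $R$, all these pairs $(x',y)$ lie in $P(\e,R)$ once $S$ is large.

The function $f(\sigma):=d(x_\sigma,y)$ is nondecreasing. By lemma \ref{LU},
$$f(S)-f(0)\le pS+CN<2pS$$
for large $S$. Hence $f$ is differentiable with $f'(\sigma)\le2p$ at some $\sigma\in(0,S)$.

Suppose that $d$ is $L$-Lipschitz on $P(\e,R)$, and put $\nu:=8p^2$. On $c_2$ we have $g(e_2+\nu X,e_2+\nu X)=-2\nu-3\nu^2$. So for small $t>0$ the straight segment from $x_{\sigma+t}-t\nu X$ to $x_\sigma$ is future pointing, with length at least $t\sqrt{2\nu}=4pt$. Therefore
$$f(\sigma)+4pt\le d(x_{\sigma+t}-t\nu X,y)\le f(\sigma+t)+\sqrt3\,L\nu t.$$
Letting $t\to0$ gives $4p\le2p+8\sqrt3\,Lp^2$, and so $L\ge1/(7p)$.

For part (a) and small $\e$, take $N=c_0/(10\e)$ and $p=e^{-\delta N}$. Then $L\ge\exp(c/\e)$. For part (b) fix a large $N$, and with it $\e$, and let $p\to0$. Then no finite $L$ is possible. \qed

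\end{document}
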